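\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
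\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Cokernel in the Invariant Cycle Theorem over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a semistable degeneration of projective varieties, the integral classes that lift to the total space have finite index among the monodromy invariants. We determine which groups occur as the quotient, for every dimension $n\ge2$, degree $k$ and irregularity $q$. For $k=2$ they are the finite abelian groups with at most $2q$ generators, and for $3\le k\le 2n-1$ all finite abelian groups occur.

We answer two questions of Arapura, Greer and Zhang: torsion classes can fail to lift in each degree $2\le k\le 2n-1$, while for abelian varieties every invariant class lifts. We also show that their proposed counterexample with $p_g=q=1$ does satisfy the integral invariant cycle theorem in degree two, and we construct a family with the same invariants that does not.
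\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:\cX\to\Delta$ be a \emph{degeneration}: a flat projective morphism from a complex manifold to a small disk, with smooth connected fibers $X_t$ of dimension $n$ for $t\neq0$. Write $T$ for the monodromy. Our starting point is the local invariant cycle theorem, due to Clemens and Schmid \cite{Cle77}; in this generality see \cite[\S6.2]{BBD82}.

\begin{theorem}[LICT$_\Q$]\label{thm:Q}
For every $k$, the image of $H^k(\cX,\Q)\to H^k(X_t,\Q)$ is $H^k(X_t,\Q)^T$.
\end{theorem}

It follows that
\[Q^k(\cX):=\operatorname{coker}\big(H^k(\cX,\Z)\to H^k(X_t,\Z)^T\big)\]
is a finite group. We say that LICT$_\Z$ holds in degree $k$ if it vanishes. We call $\cX$ \emph{semistable} if $X_0$ is a reduced divisor with simple normal crossings.

\begin{question}\label{q:main}
Which groups occur as $Q^k(\cX)$ for a semistable family?
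\end{question}

The integral problem goes back to the work of Friedman and Scattone on K3 surfaces \cite{Fri84,FS86}. Arapura, Greer and Zhang \cite[Theorems 1.3, 1.4]{AGZ} proved that $Q^1=0$ for all semistable families, and that $Q^2=0$ when the irregularity $q=h^1(\OO_{X_t})$ is zero. A proof in degree one is also reported in \cite{QED}. The main theorem of \cite{AGZ} asserts that $Q^2\ne0$ for a certain family of surfaces with $p_g=q=1$. We answer Question \ref{q:main} completely.

\begin{theorem}\label{thm:main}
Fix $n\ge2$, $q\ge0$ and $0\le k\le 2n$. A finite abelian group $G$ is isomorphic to $Q^k(\cX)$ for some semistable family of $n$-folds of irregularity $q$ if and only if one of the following holds:
\begin{enumerate}
\item $k\in\{0,1,2n\}$ and $G=0$;
\item $k=2$ and $G$ can be generated by $2q$ elements;
\item $3\le k\le 2n-1$.
\end{enumerate}
Moreover, if $G$ can be generated by $2q$ elements, there is a single semistable family with $\pi_1(X_t)\cong\Z^{2q}$, torsion-free cohomology, and $Q^k(\cX)\cong G$ for all $2\le k\le 2n-1$.
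\end{theorem}

\subsection{Positive results}
In degree two the failure is measured by a functorial obstruction with values in $H^1(X_t,\Z)_T\otimes\Q/\Z$ (Theorem \ref{thm:ob}). This gives the bound in (2), and it shows that the failure is removed by base change.

\begin{theorem}[Corollary \ref{cor:basechange}]\label{thm:intro-bc}
Every degeneration satisfies \textup{LICT}$_\Z$ in degree two after a sufficiently divisible base change $t=s^d$.
\end{theorem}

The obstruction is controlled by the dual complex $\Gamma$ of $X_0$. For surfaces we get the following criterion.

\begin{theorem}[Theorem \ref{thm:dual}]\label{thm:intro-dual}
A semistable family of surfaces with torsion-free cohomology satisfies \textup{LICT}$_\Z$ in all degrees if and only if $H_1(\Gamma,\Z)$ is torsion-free.
\end{theorem}

The next result answers a question in \cite[\S1.5]{AGZ}.

\begin{theorem}[Theorem \ref{thm:abelian}]\label{thm:intro-ab}
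Semistable degenerations of abelian varieties satisfy \textup{LICT}$_\Z$ in all degrees.
\end{theorem}

\subsection{Negative results}
The family used in \cite[Theorem 1.5]{AGZ} turns out not to be a counterexample. Its fibers are elliptic surfaces with a section, and the section forces $Q^2=0$. We prove this in Corollary \ref{cor:section} and locate the gap in Remark \ref{rem:gap}. To our knowledge, the families below are therefore the first semistable counterexamples in degree two. The statement of \cite[Theorem 1.5]{AGZ} is nevertheless true, as one sees from genus one fibrations without a section.

\begin{theorem}\label{thm:pg1}
There is a semistable family of surfaces with $p_g=q=1$ and torsion-free cohomology such that $Q^2\cong Q^3\cong\Z/2$.
\end{theorem}

This also restores the failure of the global theorem \cite[Theorem 1.7]{AGZ}; see Corollary \ref{cor:global}. The other question in \cite[\S1.5]{AGZ} asks for counterexamples given by torsion classes. These exist in all degrees allowed by Theorem \ref{thm:main}. We also find the exact range of degrees for simply connected fibers.

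\begin{theorem}\label{thm:further}
Let $n,m\ge2$.
\begin{enumerate}
\item For $2\le k\le 2n-1$, there are a semistable family of $n$-folds and an invariant class of order $m$ in $H^k(X_t,\Z)$, no nonzero multiple of which lifts to $\cX$.
\item For $3\le k\le 2n-2$, there is a semistable family of simply connected $n$-folds such that $Q^k$ has an element of order $m$. For all other $k$, such families have $Q^k=0$.
\end{enumerate}
\end{theorem}

\subsection{The construction}
The automorphism $[x_1:\cdots:x_m]\mapsto[x_2:\cdots:x_m:tx_1]$ of $\PP^{m-1}$ has order $m$. It extends to a semistable model, on which it permutes the $m$ components of the central fiber cyclically. The hyperplane class is invariant, but none of its extensions is. We let the same group act by translations on an abelian variety and divide the product by it. The hyperplane class of the resulting projective bundle does not lift. The central fiber of this quotient intersects itself, so we pass to a fiber power and take a linear section that misses the self-intersections.

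Several ingredients are classical. The model of $\PP^{m-1}$ is Mustafin's \cite{Mus78}, and the quotient is a Brauer--Severi scheme of the kind studied by Artin \cite{Art82}. The linear sections follow Godeaux and Serre \cite{Ser58}. Twisting a degeneration by translations of an abelian variety is used for a different purpose in \cite{CKSW}. Theorem \ref{thm:further} also uses Bloch--Gieseker covers \cite{BG71} and Koll\'ar's degeneration of hypersurfaces \cite{Kol92}.

\subsection{Additional questions}
We do not determine exactly which groups occur in Theorem \ref{thm:further}(2). It is natural to ask whether all finite abelian groups do.

\subsection*{Outline}
Section \ref{sec:prelim} collects the formal properties of $Q^k$. The positive results occupy Sections \ref{sec:H2}, \ref{sec:dual} and \ref{sec:abelian}. The families are built in Section \ref{sec:construction}, and Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Sections \ref{sec:pg1} and \ref{sec:further} prove Theorems \ref{thm:pg1} and \ref{thm:further}.

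\section{Preliminaries}\label{sec:prelim}

Coefficients are in $\Z$ unless indicated. We shrink $\Delta$ freely, so that total spaces retract onto their central fibers, and we put $\cX^*=\cX\smallsetminus X_0$.

\subsection{Liftable classes}
A degeneration has a generic fiber over the field $K$ of meromorphic germs at $0$. A \emph{morphism} of degenerations is a morphism of generic fibers. A \emph{model} is a flat projective family, possibly singular, with the given generic fiber. We write $\cX_d$ for a smooth model of the base change $t=s^d$. For some $d$ it can be chosen semistable \cite{KKMS}. Let
\[I^k(\cX)\subset H^k(\cX^*),\qquad L^k(\cX)\subset H^k(X_t)\]
be the images of $H^k(\cX)$, and let $I^k_\Q$ be the rational version of $I^k$. Classes in $L^k$ are called \emph{liftable}. They form a subring of $H^*(X_t)$.

\begin{lemma}\label{lem:functorial}
The groups $I^k$, $L^k$ and $Q^k$ depend only on the generic fiber. The groups $I^*$ and $L^*$ contain the restrictions of classes on any model. They are preserved by pullback and Gysin maps along morphisms, and by pullback under base change.
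\end{lemma}

\begin{proof}
For a holomorphic map over $\Delta$ between smooth total spaces, pullback and Gysin maps commute with restriction to $\Delta^*$ and to $t$. If the map is an isomorphism over $\Delta^*$, the two inclusions so obtained show that $I^k$ and $L^k$ are unchanged. Any model, and the graph of any morphism or base change, has a resolution that is an isomorphism over $\Delta^*$. The lemma follows.
\end{proof}

The K\"unneth formula gives
\begin{equation}\label{eq:product}
Q^k(\cX\times\PP^r)=\bigoplus_{i=0}^rQ^{k-2i}(\cX).
\end{equation}
If $X_0=\sum m_iX_i$, then $[X_t]=\sum m_i[X_i]$ in $H_{2n}(\cX)$. Hence
\begin{equation}\label{eq:sum}
\int_{X_t}\xi=\sum_im_i\int_{X_i}\xi\qquad\text{for }\xi\in H^{2n}(\cX),
\end{equation}
with any coefficients.

\begin{lemma}\label{lem:vanishing}
Let $\cX'$ be a model of $\cX$, and suppose that $\beta\in H^j(\cX',\Q/\Z)$ vanishes on each irreducible component of $X_0'$. Then $\int_{X_t}\alpha\cup\beta=0$ for all $d$ and all $\alpha\in L^{2n-j}(\cX_d)$.
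\end{lemma}

\begin{proof}
Choose $\cX_d$ with a holomorphic map to $\cX'$. Each component of its central fiber maps into a component of $X'_0$, so $\beta$ vanishes on it. Now apply \eqref{eq:sum}.
\end{proof}

\subsection{Splitting the Wang sequence}
Let $M\simeq\cX^*$ be the preimage of the circle through $t$, and let $w$ be the Gysin map of $X_t\subset M$. The Wang sequence is
\begin{equation}\label{eq:wang}
0\to H^{k-1}(X_t)_T\xrightarrow{\ w\ }H^k(M)\to H^k(X_t)^T\to0,
\end{equation}
where the subscript denotes coinvariants. The manifold $M$ bounds in $\cX$. So for $\xi\in I^k_\Q$, $a\in H^{k-1}(X_t,\Q)$ and $\beta\in H^{2n+1-k}(\cX,\Q)$ we have
\begin{equation}\label{eq:pairing}
\int_M\xi\cup\beta=0,\qquad\int_Mw(a)\cup\beta=\pm\int_{X_t}a\cup\beta .
\end{equation}
The next lemma is a form of the rational Clemens--Schmid sequence.

\begin{lemma}\label{lem:split}
We have $H^k(M,\Q)=I^k_\Q\oplus w\big(H^{k-1}(X_t,\Q)_T\big)$. The resulting projection
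\[p:H^k(M,\Q)\to H^{k-1}(X_t,\Q)_T\]
commutes with pullback along morphisms.
\end{lemma}

\begin{proof}
The two subspaces span by Theorem \ref{thm:Q}. Suppose $w(a)\in I^k_\Q$. By \eqref{eq:pairing} and Theorem \ref{thm:Q} in degree $2n+1-k$, the class $a$ is orthogonal to all invariant classes. So $a\in\im(T-1)$ and $w(a)=0$. Pullbacks preserve $I_\Q^k$ and commute with $w$.
\end{proof}

The following observation is taken from \cite[\S4]{AGZ}, which extends an argument of \cite{Fri84}.

\begin{lemma}\label{lem:saturated}
For $k=1,2$, a class $\xi\in H^k(M,\Z)$ lies in $I^k$ if and only if $p(\xi)=0$.
\end{lemma}

\begin{proof}
We must show that $H^k(M)/I^k$ is torsion-free. It embeds in $H^{k+1}(\cX,\cX^*)\cong H_{2n+1-k}(X_0)$. The group $H_{2n}(X_0)$ is free. The torsion of $H_{2n-1}(X_0)$ is isomorphic to that of $H^{2n}(X_0)$, which is free on the components.
\end{proof}

A semistable family has a section through any smooth point of $X_0$. So the next statement includes \cite[Theorem 1.3]{AGZ}.

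\begin{corollary}\label{cor:easy}
If $\cX\to\Delta$ has a section $\sigma$, then $Q^0=Q^1=Q^{2n}=0$.
\end{corollary}

\begin{proof}
Degree $0$ is clear, and the class of $\sigma$ lifts the generator of $H^{2n}(X_t)$. Lift an invariant class of degree one to $\xi\in H^1(M)$. Then $p(\xi)=p(\sigma^*\xi)$ is an integer, because $H^1(\Delta^*)=w(\Z)$. By Lemma \ref{lem:saturated}, the lift $\xi-w(p(\xi))$ lies in $I^1$.
\end{proof}

\section{Invariant cycle theorem for \texorpdfstring{$H^2$}{H2}}\label{sec:H2}

In this section $\cX$ is any degeneration.

\subsection{The obstruction}
Put
\[\Ob(\cX):=H^1(X_t,\Q)_T\big/\im H^1(X_t,\Z)=H^1(X_t,\Z)_T\otimes\Q/\Z .\]
For $\alpha\in H^2(X_t)^T$, choose a lift $\tilde\alpha\in H^2(M)$, and let $\ob(\alpha)\in\Ob(\cX)$ be the class of $p(\tilde\alpha)$. By \eqref{eq:wang} it is independent of the lift. This is a topological analogue of the torsor of line bundles in a given N\'eron--Severi class (compare \cite{PS99}).

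\begin{theorem}\label{thm:ob}
The sequence
\[H^2(\cX)\to H^2(X_t)^T\xrightarrow{\ \ob\ }\Ob(\cX)\]
is exact, and $\ob$ commutes with pullback along morphisms. In particular, $Q^2(\cX)$ can be generated by $2q$ elements. If $T$ is unipotent on $H^1(X_t)$, then $\Ob(\cX_d)=\Ob(\cX)$ and $\ob_{\cX_d}(\alpha)=d\cdot\ob_\cX(\alpha)$ for $\alpha\in H^2(X_t)^T$.
\end{theorem}

\begin{proof}
We have $\ob(\alpha)=0$ if and only if some lift satisfies $p(\tilde\alpha)=0$. By Lemma \ref{lem:saturated}, this means that $\alpha$ is liftable. Functoriality follows from Lemma \ref{lem:split}. Since $\Ob(\cX)\cong(\Q/\Z)^b$ with $b\le2q$, its finite subgroups can be generated by $2q$ elements.

If $T$ is unipotent on $H^1$, then $T$ and $T^d$ have the same rational coinvariants. The pullback of $w(a)$ to the $d$-fold cover of $M$ is $w(a+Ta+\dots+T^{d-1}a)$, which equals $d\,w(a)$ rationally. Pullback also preserves $I_\Q^2$, so it multiplies $p$ by $d$.
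\end{proof}

\begin{corollary}\label{cor:basechange}
There is an integer $d_0\geq1$ such that $Q^2(\cX_d)=0$ whenever $d_0\mid d$.
\end{corollary}

\begin{proof}
The subgroups $H^2(X_t)^{T^d}$ form a directed family in a finitely generated group, so one of them contains the others. After a first base change we may thus assume that they are all equal, and that $T$ is unipotent on $H^1$. Then $Q^2(\cX_d)\cong d\cdot Q^2(\cX)$ by Theorem \ref{thm:ob}.
\end{proof}

\subsection{Fibrations with a section}

\begin{corollary}\label{cor:section}
Let $\mathcal E$ be a semistable family of curves, and let $\sigma:\mathcal E\to\cX$ be a morphism inducing an isomorphism $H^1(X_t)\cong H^1(E_t)$. Then $Q^2(\cX_d)=0$ for all $d$. This applies to the families of \cite[Theorems 7.1, 9.1]{AGZ}.
\end{corollary}

\begin{proof}
Each $\mathcal E_d$ has a section, so $Q^2(\mathcal E_d)=0$ by Corollary \ref{cor:easy}. Hence $\sigma^*\ob(\alpha)=\ob(\sigma^*\alpha)=0$ for every invariant class $\alpha$. Since $\sigma^*$ is an isomorphism on $\Ob$, we get $\ob(\alpha)=0$.

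The surfaces $S_t\to E_t$ of \cite{AGZ} are pulled back from a fixed elliptic K3 surface with a section. They satisfy $H^1(S_t)\cong H^1(E_t)$, and $E_t$ degenerates to a fiber of type $I_2$ \cite[\S\S5--6]{AGZ}. Take $\sigma$ to be the pulled back section.
\end{proof}

\begin{remark}\label{rem:gap}
It is shown in \cite{AGZ} that the transcendental lattice $T_{X_0}$ has index $4$ in $T_{X_t}$, and this is compatible with Corollary \ref{cor:section}. The proof of \cite[Theorem 7.9]{AGZ} then uses that surjectivity of $H^2(X_0)\to H^2(X_t)$ would imply surjectivity on transcendental lattices. This step fails, because the map has a kernel, which contains the classes of the components of $X_0$. Adding a rational combination of these classes to a non-integral element of $T_{X_0}\otimes\Q$ can give an integral class. So a transcendental class can lift without having a transcendental lift.
\end{remark}

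\section{The dual complex}\label{sec:dual}

Let $X_0=\bigcup X_i$ be semistable with dual complex $\Gamma$, and put $X_i^\circ=X_i\smallsetminus\operatorname{Sing}X_0$. The Clemens collapse $c:X_t\to X_0$ induces the restriction map on cohomology \cite{Cle77}, \cite[Appendix C]{PS08}. Near a point where $f=z_0\cdots z_l$, it has the following form in polar coordinates $(r_i,\theta_i)$. The fiber $X_t$ is the product of $\{r_0\cdots r_l=0,\ \sum\theta_i=0\}$ with a polydisk, and $c$ is the evident map. In particular $c$ has connected fibers, and it identifies $X_i^\circ$ with an open subset of $X_t$. From now on we identify $H^{2n-j}(X_t)$ with $H_j(X_t)$.

\begin{theorem}\label{thm:dual}
Let $\cX$ be semistable.
\begin{enumerate}
\item $L^{2n-1}$ is the image of $\bigoplus_iH_1(X_i^\circ)$, and $H_1(X_t)/L^{2n-1}\cong H_1(\Gamma)$.
\item $Q^{2n-1}\subset H_1(\Gamma)_\tors$, with equality if $H_1(X_t)$ is torsion-free.
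\item $Q^2$ embeds in $\Hom(H_1(\Gamma)_\tors,\Q/\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The singular locus of $X_0$ has real dimension at most $2n-2$. So $\bigoplus H_c^{2n-1}(X_i^\circ)\to H^{2n-1}(X_0)$ is surjective, and Poincar\'e duality gives the first claim. The sets $V_i=c^{-1}(X_i)$ cover $X_t$, and $V_i$ is a manifold with corners whose interior is $X_i^\circ$. The connected components of the intersections of the $V_i$ correspond to the cells of $\Gamma$. The Mayer--Vietoris spectral sequence therefore gives an exact sequence
\[\textstyle\bigoplus_iH_1(V_i)\to H_1(X_t)\to H_1(\Gamma)\to0.\]

(2) Let $\Lambda\subset H^{2n-1}(X_t)$ be the subgroup of classes whose rational image is invariant. It is saturated, and it contains $L^{2n-1}$ with finite index by Theorem \ref{thm:Q}. Thus $\Lambda/L^{2n-1}=H_1(\Gamma)_\tors$. The invariant classes lie in $\Lambda$, and they fill it if there is no torsion.

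(3) As $\Lambda$ is saturated, Poincar\'e duality gives
\[\Ob(\cX)=\Hom(\Lambda,\Q)/\Hom(\Lambda,\Z)\subset\Hom(\Lambda,\Q/\Z).\]
For $\tilde\alpha\in H^2(M)$ and $\beta\in H^{2n-1}(\cX)$, equation \eqref{eq:pairing} shows that $\int_{X_t}p(\tilde\alpha)\cup\beta=\pm\int_M\tilde\alpha\cup\beta$, which is an integer. So $\ob(\alpha)$ vanishes on $L^{2n-1}$. Now apply Theorem \ref{thm:ob}.
\end{proof}

Theorem \ref{thm:intro-dual} follows from this and Corollary \ref{cor:easy}.

\section{Invariant cycle theorem for abelian varieties}\label{sec:abelian}

We first treat degree two, and then show that the invariant classes are generated in degrees at most two.

\begin{lemma}\label{lem:ab2}
A degeneration of abelian varieties with a section has $Q^2=0$.
\end{lemma}

\begin{proof}
The section makes the generic fiber an abelian variety over $K$. Then $M$ is the mapping torus of the linear automorphism $T$ of the torus $H_1(X_t,\R)/H_1(X_t,\Z)$. Let $F$ be the subtorus with lattice $H_1(X_t,\Z)^T$, so that $F\times S^1\subset M$. Restriction to $F$ identifies $H^1(X_t,\Q)_T$ with $H^1(F,\Q)$, and it maps $H^1(X_t,\Z)$ onto $H^1(F,\Z)$.

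Let $\kappa:H^2(M)\to H^1(F)$ be restriction to $F\times S^1$ followed by integration over $S^1$, with sign chosen so that $\kappa(w(a))=a|_F$. It commutes with the involution $[-1]$. This involution preserves $I^2_\Q$, and it acts trivially there because $I^2_\Q$ injects into $H^2(X_t,\Q)$. It acts by $-1$ on $H^1(F)$. Hence $\kappa(I_\Q^2)=0$, that is, $\kappa=p$. Since $\kappa$ is defined over $\Z$, we get $\ob=0$.
\end{proof}

\begin{lemma}\label{lem:invariants}
Let $T$ be an automorphism of a lattice $H$ with $(T-1)^2=0$. Then the ring $(\bigwedge^*H)^T$ is generated by its elements of degrees one and two.
\end{lemma}

\begin{proof}
Put $N=T-1$. Apply Smith normal form to $N:H/\ker N\to\ker N$. This gives a basis $x_1,\dots,x_r,y_1,\dots,y_r,z_1,\dots,z_s$ of $H$ with
\[Nx_i=Nz_i=0,\qquad Ny_i=d_ix_i,\qquad 0<d_1\mid d_2\mid\dots\mid d_r.\]
Extend $N$ to a derivation $D$ of $\bigwedge^*H$. Rationally $T=\exp D$, so the invariants are $\ker D$. This kernel contains $x_i$, $z_i$, $x_iy_i$ and the integral elements
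\[\omega_{ij}=x_iy_j-(d_j/d_i)\,y_ix_j\qquad(i<j).\]

Put $V_i=\Z x_i\oplus\Z y_i$. Then $\bigwedge^*H$ is a direct sum of $D$-stable subgroups $\mu\cdot V_{i_1}\cdots V_{i_l}$, where $i_1<\dots<i_l$ and $\mu$ is a product of some $z$'s and of some $x_jy_j$ with $j\notin\{i_1,\dots,i_l\}$. So it suffices to treat $V=V_{i_1}\otimes\dots\otimes V_{i_l}$. This has a basis of words of length $l$ in $x$ and $y$, which we order lexicographically with $x<y$. Call a word \emph{ballot} if each initial segment has at least as many $x$'s as $y$'s. After rescaling, $D$ acts on $V_\Q$ as the raising operator of $\mathfrak{sl}_2$ on $(\Q^2)^{\otimes l}$. By the Clebsch--Gordan rule, the rank of $\ker D|_V$ is the number of ballot words.

In a ballot word $u$, match each $y$ with an earlier $x$, using no $x$ twice. Let $e_u$ be the product of the $\omega_{ij}$ over the matched pairs and of the unmatched $x_i$. Then $e_u\in\ker D$, and $e_u$ is $\pm u$ plus a combination of later words. Hence the $e_u$ are a basis of a direct summand of $V$. This summand lies in $\ker D|_V$ and has the same rank, so the two are equal.
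\end{proof}

\begin{theorem}\label{thm:abelian}
Let $\cX$ be a degeneration of abelian varieties with a section and with unipotent monodromy, for example a semistable one. Then $Q^k(\cX)=0$ for all $k$.
\end{theorem}

\begin{proof}
We have $H^*(X_t)=\bigwedge^*H^1(X_t)$, and $(T-1)^2=0$ on $H^1$ by the monodromy theorem. The ring of liftable classes contains the invariants of degrees one and two, by Corollary \ref{cor:easy} and Lemma \ref{lem:ab2}. By Lemma \ref{lem:invariants} it contains all invariants.
\end{proof}

\section{Degenerations with a finite group action}\label{sec:construction}

\subsection{A cyclic degeneration of projective space}
For $m\ge2$, let $\gamma_t(x_1,\dots,x_m)=(x_2,\dots,x_m,tx_1)$, so that $\gamma_t^m=t$. Define
\[\cP_m=\big\{\big((\ell_i)_{i\in\Z/m},t\big)\in(\PP^{m-1})^m\times\C\ :\ \gamma_t\ell_i\subset\ell_{i+1}\text{ for all }i\big\}.\]
The group $\Z/m$ acts by shifting the indices. For $t\ne0$, the line $\ell_1$ identifies the fiber with $\PP^{m-1}$, and the generator acts as $\gamma_t$. The family is a product over $\C^*$, so restricting it to $\Delta$ does not change its homotopy type.

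\begin{lemma}\label{lem:Pm}
The family $\cP_m$ is semistable, and the $m$ components of its central fiber are permuted cyclically. The classes $\lambda_i=c_1(\ell_i^\vee)$ are a basis of $H^2(\cP_m)$. Each restricts to the hyperplane class of $\PP^{m-1}$.
\end{lemma}

\begin{proof}
Let $\Omega\to\cP_m$ be the $(\C^*)^m$-bundle of generators $v_i\in\ell_i$. Write $\gamma_tv_i=u_iv_{i+1}$, and let $z_i$ be the first coordinate of $v_i$. These equations are equivalent to
\[v_i=(z_i,\ u_iz_{i+1},\ u_iu_{i+1}z_{i+2},\ \dots,\ u_i\cdots u_{i+m-2}z_{i+m-1}),\qquad t=u_1\cdots u_m.\]
So $\Omega$ is the open subset of $\C^{2m}$, with coordinates $(u,z)$, on which all $v_i$ are nonzero. This proves the first sentence, the components being $\{u_i=0\}$. The complement of $\Omega$ has codimension at least two, since $v_i=0$ forces $z_i=u_iz_{i+1}=0$. Thus $\Omega$ is $2$-connected, and $H^2(\cP_m)$ is the character group of $(\C^*)^m$.
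\end{proof}

Let $A$ be an abelian variety, $G\subset A$ a finite subgroup and $B=A/G$. We identify $\widehat G=\Hom(G,\Q/\Z)$ with the kernel of $H^1(B,\Q/\Z)\to H^1(A,\Q/\Z)$. For a surjection $\chi:G\to\Z/m\subset\Q/\Z$, set
\[\cV_\chi=(A\times\cP_m)/G.\]
The action is free, so $\cV_\chi$ is a degeneration. Its fiber $V_t$ is the projectivization of the flat vector bundle on $B$ with holonomy $t^{-1/m}\gamma_t$. Hence $H^*(V_t)$ is torsion-free and injects into $H^*(A\times\PP^{m-1})$. It follows that $T=1$ and $\Ob(\cV_\chi)=H^1(B,\Q/\Z)$. The class $h=c_1(\OO(1))\in H^2(V_t)$ pulls back to the hyperplane class. Note that $\bigotimes\ell_i^\vee$ descends to a line bundle $\cL_0$ on $\cV_\chi$ with $c_1(\cL_0)|_{V_t}=mh$.

\begin{proposition}\label{prop:key}
The element $\ob(h)$ generates the subgroup $\langle\chi\rangle\cong\Z/m$ of $\widehat G$.
\end{proposition}

\begin{proof}
The class $h$ becomes liftable on the cover $(A/\ker\chi)\times\cP_m$ of $\cV_\chi$. By functoriality, $\ob(h)$ vanishes in $H^1(A/\ker\chi,\Q/\Z)$, so it lies in $\langle\chi\rangle$.

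Suppose $e\cdot\ob(h)=0$. Then $eh$ lifts to a class on $\cV_\chi$. Pull this class back to $\{a\}\times\cP_m$. The result does not depend on $a\in A$, so it is invariant under the shift. By Lemma \ref{lem:Pm} it is a multiple of $\lambda_1+\dots+\lambda_m$. It restricts to $e$ times the hyperplane class, so $m\mid e$.
\end{proof}

\subsection{Linear sections}
In this subsection, products of families are taken over $\Delta$.

\begin{definition}
Let $\pi\ne1$ be a finite group. A \emph{$\pi$-block} is a product $\cP$ of families $\cP_m$, with an action of $\pi$ over $\Delta$ that is free on the set of components of the central fiber.
\end{definition}

For $\pi=\prod\Z/m_j$ we use the block $\prod\cP_{m_j}$. For general $\pi$, take the product, over the nontrivial cyclic subgroups $C\subset\pi$, of the families of $C$-equivariant maps $\pi\to\cP_{|C|}$. Evaluation at $1$ is a $C$-equivariant projection to $\cP_{|C|}$, so a generator of $C$ fixes no component. Thus blocks always exist.

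\begin{proposition}\label{prop:section}
Let $\cP$ be a $\pi$-block and $n\ge2$. Let $\pi$ act by translations on an abelian variety $A$, possibly trivially. There is a $\pi$-stable subfamily $\widetilde\cX'\subset\cW:=A\times\cP^{n+1}$, on which $\pi$ acts freely, with the following properties. Here $\cX'=\widetilde\cX'/\pi$.
\begin{enumerate}
\item For $t\ne0$, the fiber $\widetilde X_t\subset W_t$ is a smooth $n$-dimensional complete intersection of ample divisors. In particular, $\pi_1(\widetilde X_t)=\pi_1(A)$.
\item The cover $\widetilde\cX'\to\cX'$ is trivial over each irreducible component of $X_0'$.
\item For $k>n$, the restriction $H^k(\widetilde\cX')\to H^k(\widetilde X_t)$ is surjective.
\item If $n=2$, then $\cX'$ has a resolution $\cX$ that is a semistable model.
\end{enumerate}
\end{proposition}

\begin{proof}
The fiber $W_0$ has smooth components, and it is stratified by the products of the strata of the factors $\cP_m$. If $D$ is a component and $g\ne1$, then $D\cap gD$ has codimension at least $n+1$ in $W_0$, because $g$ moves $D$ in each of the $n+1$ factors $\cP$. Let $\Sigma$ be the union of these intersections. It contains all points of $W_0$ with nontrivial stabilizer.

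Embed $\cW/\pi$ in $\PP^N\times\Delta$, and put $c=\dim W_t-n$. Let $\widetilde\cX'$ be the preimage of the intersection of $c$ general hyperplanes of $\PP^N$. By Bertini's theorem it misses $\Sigma$ and is transverse to every stratum of $W_0$. After shrinking $\Delta$, the action on it is free. The components of $\widetilde X_0'$ are smooth, and each is disjoint from its translates. This proves (2), and it shows that the components of $X_0'$ are smooth.

Near a point of $W_0$, the family $\cW$ is the product of the stratum with a toric family
\begin{equation}\label{eq:toric}
\textstyle\prod_iu_{1i}=\prod_iu_{2i}=\dots=t .
\end{equation}
By transversality, the $c$ equations can be taken as coordinates along the stratum. So $\widetilde\cX'$ has local models of the same form, and the inclusion $\widetilde\cX'\subset\cW$ is locally $\widetilde\cX'\times\{0\}\subset\widetilde\cX'\times\C^c$ over $\Delta$. Together with the Lefschetz hyperplane theorem, this gives (1).

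(3) By the local product structure, the Thom class of the linear subspace gives Thom isomorphisms for $\widetilde\cX'\subset\cW$ and for each fiber. We obtain Gysin maps $H^k(\widetilde X'_t)\to H^{k+2c}(W_t)$ for all $t$, including $t=0$, which commute with specialization. The complement $W_t\smallsetminus\widetilde X_t'$ is a union of $c$ affine open sets of dimension $n+c$. An affine variety has no cohomology above its dimension \cite[Part II, \S5.1]{GM88}. By Mayer--Vietoris, the complement has no cohomology above degree $n+2c-1$. So the Gysin maps are isomorphisms for $k>n$. Finally, $H^*(\cW)\to H^*(W_t)$ is surjective, since $H^*(W_t)$ is generated by $H^*(A)$ and hyperplane classes.

(4) For $n=2$, only strata of codimension at most two are met. The local models of $\cX'$ are therefore $t=u_1$, $t=u_1u_2$, $t=u_1u_2u_3$, and the node $t=u_1u_2=v_1v_2$. Blow up the components of $X_0'$, or their strict transforms, one after another. Away from the nodes they are Cartier divisors and nothing changes. At a node, the first blow-up has center $\{u_1=v_1=0\}$, say, and is a small resolution. In the chart $u_1=v_1u'$ we have $t=u'v_1u_2$, and the other chart is symmetric. Each component is unchanged or is blown up at points, so it stays smooth. The result is projective and semistable.
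\end{proof}

\begin{corollary}\label{cor:sandwich}
Let $\cX$ be a smooth model of $\cX'$. For $1\le j<n$ and all $d$,
\[\im\big(H_j(\widetilde X_t)\to H_j(X_t)\big)\ \subset\ L^{2n-j}(\cX_d)\ \subset\ \ker\big(H_j(X_t)\to H_j(\pi)\big).\]
\end{corollary}

\begin{proof}
The first inclusion follows from (3) and Lemma \ref{lem:functorial}. By (2), classes pulled back from $H^j(\pi,\Q/\Z)=\Hom(H_j(\pi),\Q/\Z)$ vanish on the components of $X'_0$. Lemma \ref{lem:vanishing} then gives the second inclusion.
\end{proof}

\section{Failure of the local invariant cycle theorem}\label{sec:main}

We now prove Theorem \ref{thm:main}. The conditions are necessary by Corollary \ref{cor:easy} and Theorem \ref{thm:ob}. Constant families realize $G=0$, so from now on $G=\prod_j\Z/m_j$ with all $m_j\ge2$.

\begin{proposition}\label{prop:surfaces}
If $G$ can be generated by $2q$ elements, there is a semistable family of surfaces with $\pi_1(X_t)\cong\Z^{2q}$ and $Q^2\cong Q^3\cong G$.
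\end{proposition}

\begin{proof}
Embed $G$ in an abelian variety $A$ of dimension $q$, and put $B=A/G$. Apply Proposition \ref{prop:section} with $\pi=G$, $\cP=\prod\cP_{m_j}$ and $n=2$, and let $\cX$ be the semistable model in (4). By (1), the map $\cX\to B$ induces $\pi_1(X_t)\cong\pi_1(B)$. So $T=1$ on $H_1(X_t)$. Corollary \ref{cor:sandwich} gives $L^3=H_1(A)\subset H_1(B)$. Hence $Q^3\cong G$, and $|Q^2|\le|G|$ by Theorem \ref{thm:dual}.

Let $\chi_j:G\to\Z/m_j$ be the projections. The projections of $\cW$ induce maps $\cX\to\cV_{\chi_j}$ over $B$, and these are isomorphisms on $H^1$ of the fibers. By Proposition \ref{prop:key} and functoriality, the image of $\ob$ in $\Ob(\cX)=H^1(B,\Q/\Z)$ contains every $\chi_j$. So it contains $\widehat G$. Comparing orders gives $Q^2\cong\widehat G\cong G$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $G$ and $q\ge0$ be arbitrary, and let $n\in\{2,3\}$. There is a semistable family of $n$-folds of irregularity $q$ such that, for all $d$,
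\[Q^{n+1}(\cX_d)\cong G\qquad\text{and}\qquad Q^2(\cX_d)=0.\]
If $n=2$ and $q=0$, then in addition $H^3(X_t)\cong G$ and $L^3(\cX_d)=0$.
\end{proposition}

\begin{proof}
Put $j=n-1$. For $n=2$ take $\pi=G$. For $n=3$ choose a prime $l\ge5$ congruent to $1$ modulo every $m_i$, and take $\pi=\prod_iPSL_{m_i}(\mathbb F_l)$. This group is perfect. Each $SL_{m_i}(\mathbb F_l)$ has trivial Schur multiplier \cite{Ste81} and center $\Z/m_i$. So in both cases $H_j(\pi)\cong G$.

Apply Proposition \ref{prop:section}, with $\pi$ acting trivially on an abelian variety $A$ of dimension $q$. Then $\pi$ acts trivially on $H_1(\widetilde X_t)=H_1(A)$, and $X_t$ has irregularity $q$. We claim that
\[H_j(\widetilde X_t)\to H_j(X_t)\to H_j(\pi)\to0\]
is exact. This is clear for $j=1$. For $j=2$, use the Cartan--Leray spectral sequence. The term $H_1(\pi,H_1(A))$ vanishes because $\pi$ is perfect. The differential $H_2(\pi)\to H_1(A)$ vanishes because $H_1(A)$ is torsion-free. This proves the claim.

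Corollary \ref{cor:sandwich} now gives $H_j(X_t)/L^{n+1}(\cX_d)\cong G$ for all $d$. In particular $T$ is trivial on a subgroup of finite index in $H_j(X_t)$, so it has finite order there. Make a base change so that $T=1$ on $H_j(X_t)$ and Corollary \ref{cor:basechange} holds with $d_0=1$. Then apply semistable reduction. If $n=2$ and $q=0$, then $\pi_1(X_t)=G$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use \eqref{eq:product} and Corollary \ref{cor:easy} throughout. The surfaces of Proposition \ref{prop:surfaces} have torsion-free $H_1$, hence torsion-free cohomology. The product of that family with $\PP^{n-2}$ has $Q^k\cong G$ for all $2\le k\le2n-1$. This proves (2) and the last assertion.

For (3) with $k$ odd, multiply the surfaces of Proposition \ref{prop:stable} by $\PP^{n-2}$. If $k$ is even, then $4\le k\le 2n-2$, so $n\ge3$. In this case multiply the threefolds of Proposition \ref{prop:stable} by $\PP^{n-3}$.
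\end{proof}

The families used for (3) keep $Q^k\cong G$ after every base change. So Theorem \ref{thm:intro-bc} has no analogue in degrees $3\le k\le2n-1$.

\section{A counterexample with \texorpdfstring{$p_g=q=1$}{pg=q=1}}\label{sec:pg1}

\subsection{A pencil of genus one fibrations}
Let $A$ be an elliptic curve with origin $o$, let $\tau$ be translation by a point of order two, and put $B=A/\tau$. Let $J=\OO_A(o)$. Take $a\in H^0(J)$ nonzero and $b\in H^0(J^2)$ general. Write $J',a',b'$ for their pullbacks under $\tau$. Then $aa'bb'$ has six distinct zeros.

Consider the $\PP^3$-bundle of lines in $J^{-1}\oplus J'^{-1}\oplus\OO\oplus\OO$, with coordinates $x,y,z,v$ and hyperplane class $H$. In it, define a threefold $R$ and a pencil of surfaces $Z_t'\subset R$ by
\[R:\ v^2=z^2+bx^2+b'y^2,\qquad\qquad Z_t':\ aa'xy=tz^2 .\]
Both are preserved by the involution
\[\iota(e;\,x:y:z:v)=(\tau e;\,y:x:z:-v),\]
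which is free because it covers $\tau$.

The threefold $R$ is smooth, and $\{aa'xyz=0\}\subset R$ has simple normal crossings. Indeed, $R$ and each nonempty intersection of these five divisors is either a diagonal quadric bundle over $A$ whose discriminant has simple zeros, or a smooth quadric in a fiber. The locus $x=y=z=0$ is empty, and $x=y=0$ consists of the two sections $v=\pm z$.

Where $z\neq0$, the pencil is therefore semistable. At a base point its equation is locally $u_1=tz^2$ or $u_1u_2=tz^2$. The first model is smooth over $\Delta$. The second occurs at the eight points where $z=aa'=xy=0$. Blow up these points in $R$, and let $\cZ\to\Delta$ be the strict transform of the pencil. Its new charts are $u_1'u_2'=t$ and $u_i'=tz'^2$. So $\cZ$ is semistable, and the components of $Z_0$ are the strict transforms of $\{x=0\}$, $\{y=0\}$, $\{a=0\}$ and $\{a'=0\}$. For small $t\ne0$, the surface $Z_t$ is the minimal resolution of the eight nodes of $Z_t'$.

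\begin{lemma}\label{lem:pg1}
The surface $X_t=Z_t/\iota$ has $p_g=q=1$ and $\pi_1(X_t)\cong\pi_1(B)$. In particular, its cohomology is torsion-free.
\end{lemma}

\begin{proof}
The fibers of $Z_t'\to A$ are intersections of two quadrics in $\PP^3$. So $\epsilon:Z_t\to A$ is a genus one fibration. The $\PP^3$-bundle has canonical class $-4H+J+J'$. By adjunction, $\omega_{Z_t}=\epsilon^*(J\otimes J')$. Thus $\epsilon$ is relatively minimal, $R^1\epsilon_*\OO=(J\otimes J')^{-1}$, and $\chi(\OO_{Z_t})=2$. As $\deg(J\otimes J')=2$, the canonical bundle formula leaves no room for multiple fibers.

It follows that $X_t\to B$ is a relatively minimal genus one fibration with $\chi(\OO)=1$ and no multiple fibers. Such a surface has the same fundamental group as its base \cite[Chapter II, Theorem 2.3]{FM94}. Hence $q=1$ and $p_g=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pg1}}
The involution exchanges the components $\{x=0\}$ and $\{y=0\}$, which meet. So the central fiber of $\cZ/\iota$ has normal crossings that are not simple. We repair this by the base change $t=s^3$.

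The singularities of the base change of $\cZ$ are $s^3=u_1u_2$ along the double curves and $s^3=u_1u_2u_3$ at the triple points. Blow up the triple points. In the chart of $u_1$ we get $s'^3=u_2'u_3'$ with $s=u_1s'$, and the chart of $s$ is smooth. The singular locus is now a disjoint union of smooth curves of $A_2$ singularities. Blowing them up once resolves them, and it replaces $\{s'=0\}$ by a reduced chain. We obtain an $\iota$-equivariant projective semistable model $\cZ_3$. In it the four old components are pairwise disjoint, and there is one new component over each triple point and two over each double curve.

Each triple point and each connected double curve of $Z_0$ is disjoint from its image under $\iota$. Indeed, it either lies in the fiber over $o$ or $\tau o$, or it is one of the sections $v=\pm z$, which $\iota$ exchanges. So every component of the central fiber of $\cZ_3$ is disjoint from its image. Therefore $\cX=\cZ_3/\iota$ is semistable, and the double cover is trivial over each component of $X_0$.

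By Lemma \ref{lem:pg1}, $H_1(X_t)=H_1(B)$ with trivial monodromy. Lemma \ref{lem:vanishing} gives $L^3\subset H_1(A)$. The component coming from $\{x=0\}$ is birational to a conic bundle over $A$, so the first homology of its open part maps onto $H_1(A)$. By Theorem \ref{thm:dual}, we get $L^3=H_1(A)$, $Q^3\cong\Z/2$ and $|Q^2|\le2$.

It remains to find a class that does not lift. For $t\ne0$ consider
\[\xi=[ax:z]=[tz:a'y].\]
These expressions define a morphism $Z_t'\to\PP^1$ away from the points $z=ax=a'y=0$. Those points are nodes with local coordinates $ax,a'y,z$, so $\xi$ is a morphism on $Z_t$. We have $\iota^*\xi=t/\xi$, which is the action of $\gamma_t$ on the coordinate $x_2/x_1$ of $\PP^1$. Hence $(\epsilon,\xi)$ descends to a morphism of degenerations $\cZ/\iota\to\cV_\chi$, where $\chi:\langle\tau\rangle\cong\Z/2$. It is an isomorphism on $H^1$ of the fibers. By Proposition \ref{prop:key} and Theorem \ref{thm:ob}, the pullback of $h$ satisfies
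\[\ob_\cX(h)=3\chi=\chi\ne0 .\]
Thus $Q^2(\cX)\cong\Z/2$.\qed

\begin{corollary}\label{cor:global}
There is a semistable family of surfaces with $p_g=q=1$ over a smooth projective curve, with projective total space, and a class in $H^2(X_t,\Z)$ that is invariant under the global monodromy but does not lift.
\end{corollary}

\begin{proof}
The family $Z_t/\iota$ is algebraic and smooth over a Zariski open set $U\subset\C^*$. The class $h$ is globally invariant, since $\cV_\chi$ has trivial monodromy. For each $P\in\PP^1\smallsetminus U$, choose an order $d_P$ of base change that gives semistable reduction at $P$, with order $3$ at $t=0$. Take a cover $C\to\PP^1$ with ramification index $d_P$ at all points over $P$. A compositum of cyclic covers, each branched at one such $P$ and at one auxiliary point of $U$, will do. Over $C$ the family has a projective semistable model. The class $h$ does not lift even to a neighborhood of a fiber over $t=0$.
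\end{proof}

\section{Torsion classes and simply connected fibers}\label{sec:further}

We prove Theorem \ref{thm:further}. By \eqref{eq:product}, it suffices to prove (1) for surfaces in degrees $2$ and $3$, and the existence statement in (2) for threefolds in degrees $3$ and $4$. The vanishing in (2) follows from Corollary \ref{cor:easy}, Theorem \ref{thm:ob}, and $H^{2n-1}(X_t)=H_1(X_t)=0$.

Let $\cS$ be the family of surfaces of Proposition \ref{prop:stable} with $G=\Z/m$ and $q=0$. Then $H^3(S_t)=\Z/m$ is invariant, and no nonzero class in it lifts after any base change. This settles (1) in degree $3$.

\subsection{Torsion classes in degree two}
Let $\cX$ be the family of Proposition \ref{prop:surfaces} with $G=\Z/m$. It has a holomorphic map to $\cV_\chi$, and $\ob(h)$ has order $m$. Twist the pullback of $\cL_0$ by a large $m$-th power of an ample bundle. This gives a relatively very ample bundle $\cL$ on $\cX$ with $c_1(\cL)|_{X_t}=m(h+\eta)$, where $\eta$ is liftable.

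Three general sections $s_0,s_1,s_2$ of $\cL$ have no common zero, and $X_0+\sum\operatorname{div}(s_i)$ has simple normal crossings. Let $\phi:\cY\to\cX$ be the pullback, under $[s_0:s_1:s_2]$, of the map $\PP^2\to\PP^2$ that raises the coordinates to the $m$-th power. Locally $\cY$ is obtained by extracting roots of coordinates transverse to the strata of $X_0$. So it is semistable.

The sheaf $\phi_*\OO_{Y_t}$ is the sum of $\OO_{X_t}$ and of negative powers of $\cL$. By Kodaira vanishing, $Y_t$ is connected and has the same irregularity as $X_t$. A point with $s_1=s_2=0$ has a single preimage, so $\pi_1(Y_t)\to\pi_1(X_t)$ is surjective. Therefore $\phi^*$ is an isomorphism on $H^1(-,\Z)$, and hence on $\Ob$.

Let $h'$ be the pullback to $\cY$ of the hyperplane class of the source $\PP^2$. Then $mh'=\phi^*c_1(\cL)$. So $\alpha=\phi^*(h+\eta)-h'|_{Y_t}$ is invariant and satisfies $m\alpha=0$. Since $\ob(\alpha)=\phi^*\ob(h)$ has order $m$, this proves (1).

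\subsection{Simply connected threefolds in degree four}
We use Koll\'ar's degeneration \cite{Kol92}. Let $\nu:\PP^3\to\PP^4$ be given by five general forms of degree $12m$. Any $j\le5$ distinct points impose independent conditions on such forms. Having the same image is then a condition of codimension $4(j-1)$, while the points move in dimension $3j$. Taking $j=2$ and $j=5$, we see that $\nu$ is birational onto a hypersurface $\{F_0=0\}$ and that its fibers have at most four points.

Let $F$ define a smooth hypersurface of the same degree. Let $\cX$ be a semistable model of a base change of $\{F_0+tF=0\}$ that maps holomorphically to $\PP^4$, and let $\eta$ be the hyperplane class. The fiber $X_t$ is simply connected, and $\alpha\mapsto\int_{X_t}\alpha\cup\eta$ identifies $H^4(X_t)$ with $\Z$.

Each component $X_i$ of $X_0$ maps to $\{F_0=0\}$. So some irreducible component of $X_i\times_{\PP^4}\PP^3$ covers $X_i$ with degree $e_i\le4$. On this cover $\eta$ is divisible by $12m$. As $e_i\mid12$, we get $\int_{X_i}\alpha\cup\eta\in m\Z$ for all $\alpha\in H^4(\cX)$. By \eqref{eq:sum}, $L^4\subset m\Z$. So $Q^4$ is cyclic of order divisible by $m$.

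\subsection{Simply connected threefolds in degree three}
Let $S$ be the generic fiber of $\cS$. A generator $\alpha$ of $H^3(S_t)$ is the Bockstein of a class in $H^2(S_t,\mu_m)\cong H^2_{\text{\'et}}(S_{\overline K},\mu_m)$. On a smooth surface, the image of such a class in $H^2(\mathbb G_m)$ is represented by an Azumaya algebra \cite{Gro68}. So after a base change, $S$ carries an Azumaya algebra $\mathcal A$, of degree $r$ say, whose topological class on $S_t$ is $\alpha$.

Let $M_r$ be the matrix algebra. Let $U\subset\PP(M_r^{\oplus N})$ be the set of $N$-tuples that span $M_r$ linearly. The group $PGL_r$ acts freely on $U$ by conjugation. Also $U$ is the union of the affine sets defined by the maximal minors, and these minors are invariants. Hence $U$ is a principal bundle over a smooth open subset $W^\circ$ of the projective GIT quotient $W$. The complement of $U$ has codimension $N-r^2+1$. So for large $N$, the variety $W^\circ$ is simply connected and $W\smallsetminus W^\circ$ has codimension at least $4$. Let $\theta\in H^3(W^\circ)$ be the topological Brauer class of $U\to W^\circ$.

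A twist of $\mathcal A$ by a line bundle is generated by $N$ sections, for $N$ large. They define a map $S\to W^\circ_K$ that classifies $\mathcal A$, so $\theta$ pulls back to $\alpha$. Combining this map with a projective embedding, we get a closed embedding $S\subset(W^\circ\times\PP^e)_K$, of codimension $c$ say. Let $\widehat W$ be the blow-up of $(W\times\PP^e)_K$ along $S$, with exceptional divisor $E$. Choose a very ample bundle on $\widehat W$ of degree one on the fibers $\PP^{c-1}$ of $E\to S$. Let $X$ be the intersection of $c-1$ general members of its linear system.

Then $X$ is a smooth projective threefold lying over $W^\circ$. The part of $\widehat W_t$ over $W^\circ$ is smooth and simply connected. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM88}, a general three-dimensional linear section of it is simply connected. All transverse linear sections lying over $W^\circ$ are diffeomorphic, so $X_t$ is simply connected. Finally, $S'=X\cap E$ is a smooth surface, and $\psi:S'\to S$ has degree one.

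Let $\cX$ be a semistable model of a base change of $X$. The class $\theta|_{X_t}$ is invariant, and $\psi_*(\theta|_{S'_t})=\psi_*\psi^*\alpha=\alpha$. If $j\,\theta|_{X_t}$ is liftable, then so is $j\alpha$ by Lemma \ref{lem:functorial}, and hence $m\mid j$. So $Q^3(\cX)$ has an element of order $m$. This completes the proof of Theorem \ref{thm:further}.\qed

\end{document}
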